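\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\sExt}{\underline{\operatorname{Ext}}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\BarC}{\operatorname{Bar}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lotimes}{\otimes^{\mathsf L}}
\newcommand{\hy}{\text{-}}

\title[Stable Invariance by Extension of Cocycles]
{Stable Invariance of the $p$-Power Map by Extension of Hochschild Cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Briggs and Rubio y Degrassi that stable
equivalences of Morita type preserve the restricted graded Lie algebra structure
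of Hochschild cohomology, in both its self-injective and its Iwanaga-Gorenstein
form.

The two algebras are placed inside one endomorphism algebra, where two cocycles
correspond exactly when they have a common extension. Applied to $2\times2$
matrices, the same argument shows without operads that the $p$-power map is
well-defined.
\end{abstract}

\maketitle

Hochschild cohomology is one of the main sources of invariants of an algebra,
and each operation on it makes those invariants finer. For stable equivalences
of Morita type, Xi proved the invariance of the groups in positive degrees
\cite{Xi}, and K\"onig, Liu and Zhou treated the Gerstenhaber bracket of
symmetric algebras \cite{KLZ}. In characteristic $p$ there is also a $p$-power
map, and Linckelmann asked whether it is preserved for self-injective algebras.
After a partial result on integrable derivations \cite{RyD}, Briggs and Rubio y
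Degrassi showed that it is \cite{BR}. Pan has since removed the hypothesis of
self-injectivity \cite{Pan}. The purpose of this note is to give a simpler proof.

\begin{theorem}\label{main}
Let $A$ and $B$ be algebras which are projective over a commutative ring $k$.
The transfer map of a stable equivalence of Morita type between them is an
isomorphism $\HH^{>0}(A)\cong\HH^{>0}(B)$. It respects the cup product, the
shifted graded Lie algebra structure and, if $k$ has prime characteristic $p$,
the $p$-power map.
\end{theorem}

The case of finite dimensional self-injective algebras over a field is
\cite[Theorem 1]{BR}. We also prove the Iwanaga-Gorenstein version
\cite[Theorem 4]{BR}, with its wider notion of stable equivalence; this is
Theorem \ref{gorenstein} below.

Both \cite{BR} and \cite{Pan} follow Keller \cite{Keller} in passing through the
triangular algebra $\left(\begin{smallmatrix}A&M\\0&B\end{smallmatrix}\right)$
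of a bimodule $M$. Its Hochschild cohomology is a third object, which must be
related to those of $A$ and $B$; in \cite{BR} this is done by constructing a
Mayer--Vietoris sequence and identifying its maps. A separate difficulty is that
the $p$-power of a cochain is not additive, so it is not clear that it descends
to cohomology. This is established in \cite[Appendix]{BR} with the brace operad,
following May, Cohen and Tourtchine \cite{Tou}.

We work instead with the inclusion
\[
A\times B\ \subseteq\ \Lambda=\End_B(M\oplus B).
\]
There is now no new cohomology to compute, since $\HH^*(\Lambda)=\HH^*(B)$ by
Morita theory. It follows quickly that cocycles of $A$ and $B$ have the same
image in $\Ext_{A\hy B}(M,M)$ precisely when they are restrictions of a single
cocycle of $\Lambda$ (Theorem \ref{key}). The latter condition is visibly
preserved by the operations, linear or not. Taking $M=A=B$ shows that the
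$p$-power map is well-defined, and taking $M$ from a stable equivalence gives
Theorem \ref{main}. No long exact sequence, operad or sign computation is
involved. Singularity categories appear only in the last section, where they are
part of the hypothesis.

Several of the ideas have earlier sources. Comparing classes in
$\Ext_{A\hy B}(M,M)$ goes back to Keller. The closest work is that of Pan, who
shows that this comparison describes the isomorphism of Theorem \ref{main}
already in ordinary Ext groups; Lemma \ref{graph} is a condensed form of that
step. Dugas and Mart\'inez-Villa realised stable equivalences of Morita type, up
to Morita equivalence, by ring extensions \cite[Corollary 5.1]{DMV}, and the two
maps to $\mathrm H^*(R,\Lambda)$ in Lemma \ref{extend} underlie Gerstenhaber and
Schack's cohomology of a morphism \cite{GS}. Our contribution is the extension
criterion and its use to obtain invariance and well-definedness together.

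\tableofcontents

\noindent
{\bf Conventions.} Algebras, bimodules and unadorned tensor products are over a
commutative ring $k$, and the algebras called $A$ and $B$ are always projective
over $k$. For the original form of Theorem \ref{main} one may take $k$ to be a
field. Whenever the $p$-power map is mentioned, $k$ has prime characteristic
$p$. We write $\Sigma$ for the shift and $[f]$ for the class of a cocycle $f$.

\section{Operations and Extensions of Hochschild Cocycles}

For an algebra $R$ let $\BarC(R)$ be the bar resolution, with terms
$R\otimes R^{\otimes n}\otimes R$. The Hochschild complex of a bimodule $X$ is
$C^*(R,X)=\Hom_{R\hy R}(\BarC(R),X)$, so $C^n(R,X)=\Hom_k(R^{\otimes n},X)$. Its
cohomology is $\mathrm H^*(R,X)$, and $\HH^*(R)=\mathrm H^*(R,R)$. By a
\emph{cocycle of $R$} we mean a cocycle of positive degree in $C^*(R,R)$.

\subsection{The restricted structure}

For $f\in C^m(R,R)$ and $g\in C^n(R,R)$, Gerstenhaber's cup and circle products
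are
\[
f\smile g=\mu(f\otimes g),\qquad
f\circ g=\sum_{i=0}^{m-1}(-1)^{i(n-1)}f(1^{\otimes i}\otimes g\otimes1^{\otimes(m-1-i)}),
\]
where $\mu$ is the multiplication of $R$. The restricted graded Lie structure
consists of the bracket $f\circ g-(-1)^{(m-1)(n-1)}g\circ f$, the square
$f\circ f$ for $m$ even, and the $p$-power
\[
f^{[p]}=(\cdots(f\circ f)\circ\cdots)\circ f\qquad(p\text{ factors})
\]
for $m$ odd.

We recall why these take cocycles to cocycles \cite{Sta,Zim}. Each cochain $g$
of degree $n$ is the projection to $\Sigma R$ of a unique coderivation $D_g$, of
degree $n-1$, of the tensor coalgebra on $\Sigma R$. One has $f\circ g=fD_g$, and
$g$ is a cocycle exactly when $D_g$ graded-commutes with $D_\mu$. The graded
commutator of two coderivations, the square of an odd one and the $p$th power of
an even one are again coderivations. Their projections are the three expressions
above, and they graded-commute with $D_\mu$ if their factors do. Thus the
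cocycles, shifted by one, form a restricted graded Lie subalgebra of an
associative algebra. We do not assume that this structure descends to
cohomology; that will be Corollary \ref{welldefined}.

By an \emph{operation} we mean a homogeneous expression $\omega(f_1,\dots,f_r)$
in cochains of fixed positive degrees, built from $\smile$, $\circ$ and linear
combinations, which takes cocycles to cocycles for every $k$-algebra. The cup
product, bracket, square and $p$-power are all operations.

\subsection{Extending cocycles}

Let $R$ be a subalgebra of $\Lambda$. We say that $F\in C^n(\Lambda,\Lambda)$
\emph{extends} $f\in C^n(R,R)$ if $F(r_1,\dots,r_n)=f(r_1,\dots,r_n)$ for all
$r_i\in R$. A cocycle of $R$ is \emph{extendable} if some cocycle of $\Lambda$
extends it.

\begin{lemma}\label{extend}
Suppose that the subalgebra $R$ is a direct summand of $\Lambda$ as a $k$-module.
\begin{enumerate}
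\item Every operation takes extendable cocycles to extendable cocycles.
\item A cocycle $f$ of $R$ is extendable if and only if its class in
$\mathrm H^n(R,\Lambda)$ lies in the image of the restriction map
$\HH^n(\Lambda)\to\mathrm H^n(R,\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $F$ and $G$ extend $f$ and $g$, then $F\smile G$ and $F\circ G$ extend
$f\smile g$ and $f\circ g$, by the formulas.

(2) The condition is clearly necessary. Conversely, suppose that
$f=F|_R+\partial h$, with $F$ a cocycle of $\Lambda$ and
$h\colon R^{\otimes(n-1)}\to\Lambda$. Extend $h$ to any linear map
$H\colon\Lambda^{\otimes(n-1)}\to\Lambda$. Then the cocycle $F+\partial H$
extends $f$.
\end{proof}

\subsection{Coefficients in an endomorphism algebra}

For any algebra $R$ and any $R\hy B$ bimodule $V$, adjunction gives an
isomorphism of complexes
\begin{equation}\label{adjunction}
C^*(R,\End_B(V))\cong\Hom_{R\hy B}(\BarC(R)\otimes_RV,\,V).
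\end{equation}
It sends $F$ to the map
$r_0\otimes\cdots\otimes r_n\otimes v\mapsto r_0F(r_1,\dots,r_n)(v)$. In
particular it is natural in $R$, and the image of a cochain $f\in C^n(R,R)$,
acting on $V$, is $f\otimes_RV$.

\section{Comparison Along a Bimodule}

In this section $M$ is an $A\hy B$ bimodule which is projective on each side.
Both $\BarC(A)\otimes_AM$ and $M\otimes_B\BarC(B)$ are then projective
resolutions of $M$, and tensoring with $M$ gives maps
\[
\HH^n(A)\xrightarrow{\ -\otimes_AM\ }\Ext^n_{A\hy B}(M,M)
\xleftarrow{\ M\otimes_B-\ }\HH^n(B).
\]
Put
\[
R=A\times B,\qquad V=M\oplus B,\qquad\Lambda=\End_B(V).
\]
The componentwise left action of $R$ on $V$ is a homomorphism $R\to\Lambda$.
Cocycles $f$ of $A$ and $g$ of $B$ of the same degree define, componentwise, a
cocycle $f\times g$ of $R$. Operations on such cocycles are also computed
componentwise.

\begin{theorem}\label{key}
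Suppose that $A\to\End_B(M)$ is split injective over $k$, so that the same is
true of $R\to\Lambda$. Then $f\times g$ extends to a cocycle of $\Lambda$ if and
only if $[f]\otimes_AM=M\otimes_B[g]$.
\end{theorem}

\begin{proof}
The central idempotents of $R$ separate the two summands of $V$, so
\eqref{adjunction} gives
\[
\mathrm H^n(R,\Lambda)=\Ext^n_{R\hy B}(V,V)=\Ext^n_{A\hy B}(M,M)\oplus\HH^n(B).
\]
The class of $f\times g$ in this group is $([f]\otimes_AM,[g])$, because
$(f\times g)\otimes_RV$ is the composite of $(f\otimes_AM)\oplus g$ with the
projection of resolutions
\[
\BarC(R)\otimes_RV\longrightarrow(\BarC(A)\otimes_AM)\oplus\BarC(B).
\]
By Lemma \ref{extend}(2), it remains to show that the image of $\HH^n(\Lambda)$
consists of the pairs $(M\otimes_By,\,y)$ with $y\in\HH^n(B)$.

This is the usual argument for Morita invariance. Let $e\in\Lambda$ be the
projection onto $B$. Then $V\cong\Lambda e$ is a projective $\Lambda$-module and
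$\Hom_\Lambda(V,V)=eV=B$. By adjunction, $h\mapsto V\otimes_Bh$ is therefore an
isomorphism
\[
C^*(B,B)\cong\Hom_{\Lambda\hy B}(V\otimes_B\BarC(B),\,V).
\]
Choose a homotopy equivalence
\[
\theta\colon\BarC(\Lambda)\otimes_\Lambda V\longrightarrow V\otimes_B\BarC(B)
\]
lifting the identity of $V$; it exists because both sides are projective
resolutions of the $\Lambda\hy B$ bimodule $V$.\footnote{If $k$ is not a field
and $M_B$ is not finitely generated, $\Lambda$ may fail to be projective over
$k$. Both resolutions are still $k$-split and consist of summands of bimodules
$\Lambda\otimes X\otimes B$, so $\theta$ exists by the comparison theorem for
relatively projective resolutions \cite{Hoch}.}
By \eqref{adjunction}, the classes in $\HH^n(\Lambda)$ are exactly those of the
maps $(V\otimes_Bh)\theta$, for $h$ a cocycle of $B$. Restricting such a class to
$R$ means restricting $\theta$ to $\BarC(R)\otimes_RV$, where it is a comparison
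map between two projective resolutions of the $R\hy B$ bimodule $V$. The
restricted class is thus $V\otimes_B[h]=(M\otimes_B[h],[h])$, as required.
\end{proof}

\begin{corollary}\label{compatible}
Let $M$ be any $A\hy B$ bimodule which is projective on each side, and let
$\omega$ be an operation. If $f_i$ and $g_i$ are cocycles of $A$ and $B$ with
$[f_i]\otimes_AM=M\otimes_B[g_i]$, then
\[
[\omega(f_1,\dots,f_r)]\otimes_AM=M\otimes_B[\omega(g_1,\dots,g_r)].
\]
\end{corollary}

\begin{proof}
Suppose first that $A\to\End_B(M)$ is split injective. By Theorem \ref{key} each
$f_i\times g_i$ is extendable. By Lemma \ref{extend}(1) so is
$\omega(f_1,\dots,f_r)\times\omega(g_1,\dots,g_r)$, and Theorem \ref{key} gives
the conclusion.

In general, replace $B$, $M$ and $g_i$ by $B\times k$, $M\times A$ and
$g_i\times0$. The hypothesis and conclusion are unchanged because
$\Ext_A^{>0}(A,A)=0$, and $A\to\End_B(M)\times\End_k(A)$ is split by evaluating
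the second factor at $1$.
\end{proof}

\begin{corollary}\label{welldefined}
Every operation is well-defined on $\HH^{>0}(A)$. In particular, in
characteristic $p$ the shift of $\HH^{>0}(A)$ is a restricted graded Lie algebra.
\end{corollary}

\begin{proof}
Take $M=A=B$, so that $\Lambda$ is the algebra of $2\times2$ matrices over $A$.
Corollary \ref{compatible} then says that $[f_i]=[g_i]$ for all $i$ implies
$[\omega(f_1,\dots,f_r)]=[\omega(g_1,\dots,g_r)]$. The restricted Lie identities
hold because they hold for cocycles.
\end{proof}

\section{Invariance Under the Transfer Map}

A \emph{stable equivalence of Morita type} consists of an $A\hy B$ bimodule $M$
and a $B\hy A$ bimodule $N$, each projective on both sides, with
\[
M\otimes_BN\cong A\oplus P\qquad\text{and}\qquad N\otimes_AM\cong B\oplus Q
\]
for projective bimodules $P$ and $Q$. Let $\iota\colon B\to N\otimes_AM$ and
$\pi\colon N\otimes_AM\to B$ be the inclusion and projection. The \emph{transfer
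map} is
\[
\tr\colon\HH^n(A)\to\HH^n(B),\qquad\tr(x)=\pi\,(N\otimes_Ax\otimes_AM)\,\iota.
\]
Since $\iota$ and $\pi$ are mutually inverse in the stable category, this is the
transfer of \cite{BR}. The other decomposition defines
$\tr'\colon\HH^n(B)\to\HH^n(A)$ in the same way.

\begin{lemma}\label{graph}
For $n>0$, $x\in\HH^n(A)$ and $y\in\HH^n(B)$ we have
\[
y=\tr(x)\iff x\otimes_AM=M\otimes_By\iff x=\tr'(y).
\]
\end{lemma}

\begin{proof}
The classes $x\otimes_AX$ and $X\otimes_By$ are natural in $X$, for bimodules
$X$ projective on each side. So if $x\otimes_AM=M\otimes_By$, then
\[
\tr(x)=\pi\,(N\otimes_AM\otimes_By)\,\iota=\pi\iota y=y.
\]
For the converse put $U=M\otimes_BN\cong A\oplus P$. Since
$\Ext^n_{A\hy A}(P,P)=0$, both $U\otimes_Ax$ and $x\otimes_AU$ are equal to
$x\oplus0$. Hence
\begin{align*}
M\otimes_B\tr(x)&=(M\otimes_B\pi)(U\otimes_Ax\otimes_AM)(M\otimes_B\iota)\\
&=(M\otimes_B\pi)(x\otimes_AU\otimes_AM)(M\otimes_B\iota)=x\otimes_AM,
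\end{align*}
again by naturality and $\pi\iota=1$. The second equivalence follows by
exchanging left and right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{graph}, $\tr$ is bijective in positive degrees, and its graph is
the set of pairs with $x\otimes_AM=M\otimes_By$. By Corollary \ref{compatible},
this set is closed under every operation.
\end{proof}

\section{Iwanaga-Gorenstein Algebras}

For a ring $\Gamma$, the singularity category used in \cite{BR} is the Verdier
quotient of the bounded derived category of all $\Gamma$-modules by the complexes
of finite flat dimension. We write $\sExt^n_\Gamma(X,Y)$ for the morphisms
$X\to\Sigma^nY$ in it.

\begin{theorem}\label{gorenstein}
Let $k$ be a noetherian Gorenstein ring, and let $A$ and $B$ be finite projective
$k$-algebras of self-injective dimension at most $d$ on each side. Let $M$ be an
$A\hy B$ bimodule, or a bounded complex of such, of finite flat dimension on each
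side. Suppose that the maps
\[
\sExt^*_{A\hy A}(A,A)\xrightarrow{\ -\Lotimes_AM\ }\sExt^*_{A\hy B}(M,M)
\xleftarrow{\ M\Lotimes_B-\ }\sExt^*_{B\hy B}(B,B)
\]
are bijective. Then they induce an isomorphism $\HH^{>d}(A)\cong\HH^{>d}(B)$
which respects every operation, and in particular the cup product and the
restricted graded Lie algebra structure.
\end{theorem}

In \cite{BR} the two tensor functors are required to be fully faithful on
singularity categories, which implies our hypothesis. We will apply Corollary
\ref{compatible} to a syzygy of $M$. All that has to be added is a comparison of
$\Ext$ with $\sExt$. The two lemmas which provide it are standard in Gorenstein
homological algebra (compare \cite[Chapter 6]{Buc} and \cite[Lemma 1]{BR}), and we
include their proofs.

\begin{lemma}\label{bounds}
Let $k$, $A$ and $B$ be as in Theorem \ref{gorenstein}. One-sided modules of
finite flat dimension over $A$ or $B$ have injective dimension at most $d$, and
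flat $A\hy B$ bimodules have injective dimension at most $2d$. Moreover
$\Ext^{>d}_{A\hy A}(A,F)=0$ for every flat $A\hy A$ bimodule $F$.
\end{lemma}

\begin{proof}
If $X$ is finitely generated over a noetherian ring $\Gamma$ and
$\Ext^i_\Gamma(X,\Gamma)=0$, then $\Ext^i_\Gamma(X,F)=0$ for all flat $F$, since
$F$ is a filtered colimit of finitely generated free modules. By Baer's criterion
and dimension shifting, the injective dimension of $\Gamma$ thus bounds that of
every module of finite flat dimension. This proves the first claim and reduces
the others to the free bimodule of rank one.

Let $A^*=\Hom_k(A,k)$, and let $I$ be the injective hull of $k/\mathfrak m$ for a
maximal ideal $\mathfrak m$. As $k$ is Gorenstein, the \v Cech complex on a
system of parameters of $k_{\mathfrak m}$ is a finite flat resolution of $I$
\cite[Section 3.5]{BH}. So $\Hom_k(A^*,I)=A\otimes I$ has finite flat dimension
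over $A$, and for any left $A$-module $X$ and $i>d$ we get
\[
\Hom_k(\Tor^A_i(A^*,X),I)=\Ext^i_A(X,A\otimes I)=0.
\]
Since $\mathfrak m$ was arbitrary, $\Tor^A_{>d}(A^*,X)=0$.

Now let $L$ be a projective resolution of an $A\hy B$ bimodule $X$. From
$A\otimes B=\Hom_k(A^*,B)$ we obtain
\[
\Hom_{A\hy B}(L,A\otimes B)=\Hom_B(A^*\otimes_AL,\,B).
\]
Here $A^*\otimes_AL$ is a complex of projective $B$-modules with homology
$\Tor^A_*(A^*,X)$, and $B$ has injective dimension at most $d$. Hence
$\Ext^i_{A\hy B}(X,A\otimes B)$ vanishes for $i>2d$. It vanishes for $i>d$ if $X$
is projective over $A$, and in particular if $X=A=B$.
\end{proof}

\begin{lemma}\label{stabilise}
Let $\Gamma$ be a ring whose flat modules have injective dimension at most $c$.
\begin{enumerate}
\item Flat $\Gamma$-modules have projective dimension at most $c$.
\item Let $X$ be a module and $m\geq0$. If $\Ext^{>m}_\Gamma(X,F)=0$ for all flat
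$F$, then $\Ext^n_\Gamma(X,Y)\to\sExt^n_\Gamma(X,Y)$ is bijective for all $n>m$
and all modules $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The syzygies $\Omega^jF$ of a flat module $F$ are flat. Therefore
$\Ext^1(\Omega^cF,\Omega^{c+1}F)=\Ext^{c+1}(F,\Omega^{c+1}F)=0$, and $\Omega^cF$
is projective.

(2) The connecting morphism $t_j\colon\Sigma^nY\to\Sigma^{n+j}\Omega^jY$ is
invertible in the singularity category. By dimension shifting, composition with
$t_j$ is a bijection $\Ext^n(X,Y)\to\Ext^{n+j}(X,\Omega^jY)$. If $C$ is a bounded
complex of finite flat dimension, then by (1) every morphism
$C\to\Sigma^{n+j}\Omega^jY$ is zero for $j\gg0$.

If $u\in\Ext^n(X,Y)$ vanishes in the singularity category, it factors through
such a $C$. Then $t_ju=0$ for large $j$, so $u=0$. For surjectivity, write an
element of $\sExt^n(X,Y)$ as a fraction $t^{-1}v$, where $v\colon X\to Z$ and the
fibre of $t\colon\Sigma^nY\to Z$ is such a $C$. For large $j$ we can factor
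$t_j=wt$, and then $wv=t_ju$ for some $u\in\Ext^n(X,Y)$. Thus
$t^{-1}v=t_j^{-1}wv=u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gorenstein}]
By Lemma \ref{bounds}, used also for the pairs $(A,A)$ and $(B,B)$, Lemma
\ref{stabilise} applies to all the categories of modules and bimodules involved.

Truncate a projective bimodule resolution of $M$ in a large even degree $s$.
This gives a bimodule $M'$ and a morphism $M\to\Sigma^sM'$ in the derived category
which becomes invertible in the singularity category. By Lemma
\ref{stabilise}(1), $M$ has finite projective dimension on each side, so $M'$ is
projective on each side. As $M'$ is a $2d$th syzygy, Lemma \ref{bounds} gives
$\Ext^{>0}_{A\hy B}(M',F)=0$ for all flat $F$.

For $x\in\HH^n(A)$ and $y\in\HH^n(B)$, the transformations $x\Lotimes_A-$ and
$-\Lotimes_By$ are natural and commute with even shifts. We therefore have a
commutative diagram
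\[
\begin{tikzcd}[column sep=15mm]
\HH^n(A)\ar[r,"-\otimes_AM'"]\ar[d]&\Ext^n_{A\hy B}(M',M')\ar[d]
 &\HH^n(B)\ar[l,"M'\otimes_B-"']\ar[d]\\
\sExt^n_{A\hy A}(A,A)\ar[r,"\cong"]&\sExt^n_{A\hy B}(M,M)
 &\sExt^n_{B\hy B}(B,B).\ar[l,"\cong"']
\end{tikzcd}
\]
For $n>d$ the vertical maps are bijective by Lemma \ref{stabilise}(2), and hence
so are the upper maps. The pairs with $x\otimes_AM'=M'\otimes_By$ thus form the
graph of an isomorphism $\HH^{>d}(A)\cong\HH^{>d}(B)$. By Corollary
\ref{compatible}, this graph is closed under every operation.
\end{proof}

This isomorphism is again the transfer whenever the latter is defined. Indeed,
suppose that $N$ has finite flat dimension on each side and that
$N\Lotimes_AM\cong B$ in the singularity category. Applying $N\Lotimes_A-$ to the
equation $x\Lotimes_AM=M\Lotimes_By$ shows, by naturality, that
$N\Lotimes_Ax\Lotimes_AM$ corresponds to $y$.

\end{document}
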